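# A short proof that log terminal Fano varieties of given index are bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov proved that Fano threefolds with log terminal singularities of given index form a bounded family. We give a short proof, which works in every dimension and for pairs. It uses no rational curves, minimal model program, adjunction on log canonical centres, or boundedness of Fano varieties of lower dimension. We enlarge a covering family of subvarieties by taking components of linear sections. Bézout's theorem bounds their degrees, and the connectedness lemma forces their dimension to grow.

## 1. Introduction

We work over $\mathbb C$. Varieties are irreducible and reduced. In a pair $(X,\Delta)$, the variety $X$ is normal and $\Delta$ is an effective $\mathbb Q$-divisor.

**Theorem.** *Fix positive integers $d$ and $n$. There are positive integers $m$ and $C$ with the following property. If $(X,\Delta)$ is a projective klt pair of dimension $d$ and $-n(K_X+\Delta)$ is an ample Cartier divisor, then $H=-m(K_X+\Delta)$ is very ample and $H^d\le C$. These pairs form a bounded family.*

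The case $d=3$, $\Delta=0$ is Borisov's theorem [Bo2, Theorem 1.1]. Nothing is assumed about $\mathbb Q$-factoriality or the Picard number.

### Known results

Batyrev conjectured the statement for $\Delta=0$. Nikulin proved it for surfaces (see [Bo2] for the history), and Kollár, Miyaoka and Mori [KMM] proved it for smooth varieties. The following results cover singular threefolds.

* Borisov [Bo1, Bo2] uses bend-and-break, gluing of rational curves and the threefold log minimal model program. He also needs the surface case and Kawamata's boundedness theorem for terminal Fano threefolds of Picard number one.
* McKernan's preprint [M] treats pairs in all dimensions. It constructs covering families of log canonical centres, modifies them to obtain a birational family, and modifies them again to bound their degrees. It relies on adjunction and inversion of adjunction for these centres.
* Hacon, McKernan and Xu [HMX, Corollary 1.8] deduce the theorem from their ACC theorem for numerically trivial pairs. Birkar [Bi] proved the stronger Borisov–Alexeev–Borisov conjecture.
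* Jiang and Zou [JZ], refining [J], prove that $(-K_X)^3<3200/\epsilon^4$ for $\epsilon$-klt Fano threefolds with $0<\epsilon<1/3$. They use Mori fibre spaces, a volume bound in the terminal case of Picard number one, and a detailed study of surface singularities. Bie, Du and Yu [BDY] use Birkar's theorem to obtain the optimal exponent of $\epsilon$ in every dimension.

### What is new

The contribution of this paper is the proof. The statement is known, and we do not make $C$ explicit.

We first embed $X$ so that it is cut out by equations of degree $d+1$. Suppose that $X$ is covered by subvarieties $F$ of bounded degree. The hyperplanes vanishing to a fixed high order along $F$ intersect in a linear space $\Lambda$ of bounded dimension. So **every component of $X\cap\Lambda$ has bounded degree, by Bézout's theorem**. If $F$ is not itself a component, we have found a larger subvariety of bounded degree. If it is a component for general $F$, then the $F$ are birationally the fibres of a fibration, and two of these fibres contradict the connectedness lemma. Starting from points, we reach $X$ in at most $d$ steps.

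The closest earlier proof is McKernan's. Passing to a birational covering family and applying connectedness to two of its members are ideas from [M]. Controlling singularities on a bounded family of log resolutions is also standard, as in [HMX] and [Bi]. The new point is to use components of linear sections in place of log canonical centres. Their degrees are bounded automatically, so there is no need to isolate a centre, do adjunction on it, or lift divisors from it.

## 2. Standard tools

Besides resolution of singularities, we use the following facts. We write snc for simple normal crossing.

**(A) Kawamata–Viehweg vanishing** [KM, Theorem 2.70]. If $(W,\Gamma)$ is a projective klt pair, $L$ is Cartier, and $L-(K_W+\Gamma)$ is nef and big, then $H^i(W,L)=0$ for $i>0$.

**(B) Effective base point freeness** [K, Theorem 1.1]. If in addition $L$ is nef, then $|bL|$ is base point free for a positive integer $b$ depending only on $\dim W$. This result, which [Bo2] and [M] also use, gives no bound on the degree of $L$.

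**(C) Castelnuovo–Mumford regularity** [L, Theorem 1.8.5]. Let $L$ be an ample, globally generated line bundle on a projective variety. Let $\mathcal F$ be a coherent sheaf with $H^i(\mathcal F\otimes L^{j-i})=0$ for all $i>0$. Then for every $s\ge j$ the sheaf $\mathcal F\otimes L^s$ is globally generated, and the map $H^0(\mathcal F\otimes L^s)\otimes H^0(L)\to H^0(\mathcal F\otimes L^{s+1})$ is onto.

**(D) Projective geometry.**

1. A projective variety of dimension $r$ and degree $e$ spans a linear space of dimension less than $r+e$.
2. The subvarieties of bounded degree in a fixed projective variety form a bounded family (Chow). They are parametrised by an open subscheme of finite type of the Hilbert scheme.
3. If a subset of $\mathbb P^l$ is cut out by forms of degree $\delta$, then each of its irreducible components has degree at most $\delta^l$. Indeed, a component of codimension $s$ is also a component of the zero set of $s$ general linear combinations of the forms, so Bézout's theorem [F, Example 12.3.1] applies.

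**(E) Two inequalities on a smooth variety** $Y$. Let $P$ be a prime divisor on a resolution $W\to Y$, with log discrepancy $A_Y(P)=1+\operatorname{ord}_PK_{W/Y}\ge 1$. Let $y$ be a point of the image of $P$. If $\Sigma$ is a reduced snc divisor and $D$ is an effective divisor on $Y$, then
$$
\operatorname{ord}_P\Sigma\le A_Y(P),\qquad \operatorname{ord}_PD\le \operatorname{mult}_y(D)\,A_Y(P).
$$
The first inequality says that $(Y,\Sigma)$ is log canonical [KM, Corollary 2.31]. The second says that an effective $\mathbb Q$-divisor of multiplicity less than $1$ at $y$ is klt near $y$ [L, Proposition 9.5.13].

We also need the Kollár–Shokurov connectedness lemma (cf. [KM, Theorem 5.48]). We recall the usual proof.

**Lemma 1.** *Let $\mu\colon W\to X$ be a birational morphism of projective varieties, with $W$ smooth and $X$ normal. Let $\Theta$ be a $\mathbb Q$-divisor on $W$ with snc support, such that $\mu_*\Theta\ge0$ and $-(K_W+\Theta)$ is nef and big. Then the union of the components of $\Theta$ with coefficient at least $1$ is connected.*

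*Proof.* Write $\lfloor\Theta\rfloor=S-R$, where $S$ and $R$ are effective and have no common component. The divisor $R$ is $\mu$-exceptional, so $H^0(W,R)=\mathbb C$. Applying (A) with $\Gamma=\Theta-\lfloor\Theta\rfloor$ gives $H^1(W,R-S)=0$. Hence $h^0(S,\mathcal O_S(R))\le1$. The section defining $R$ is nonzero on every connected component of $S$, so there is at most one such component. ∎

## 3. The embedding and the covering families

From now on, $(X,\Delta)$ is as in the Theorem. For a birational morphism $\pi\colon Y\to X$ from a smooth variety, not necessarily complete, define $B_Y$ by
$$K_Y+B_Y=\pi^*(K_X+\Delta).$$
Its coefficients lie in $\frac1n\mathbb Z$ and are less than $1$. They are therefore at most $1-\frac1n$.

**Lemma 2.** *There is a multiple $m$ of $n$, depending only on $d$ and $n$, such that $H=-m(K_X+\Delta)$ is very ample and the embedding $X\subset\mathbb P^N$ given by $|H|$ has the following properties.*

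*(a) $X$ is cut out by forms of degree $d+1$.*

*(b) There is a divisor $G\ge m\Delta$, cut out on $X$ by a form of degree $k=m(d+1)-1$, such that for every $\pi\colon Y\to X$ as above,*
$$B_Y\le\left(1-\tfrac1n\right)(\pi^*G)_{\mathrm{red}}.$$

*Proof.* By (B), the ample divisor $L=-bn(K_X+\Delta)$ is base point free. By (A), $H^i(X,jL)=0$ for $i>0$ and $j\ge0$. So (C) applies to $\mathcal O_X$ with $j=d$, and shows that the section ring of $H=dL$ is generated in degree one. Thus $H$ is very ample and the embedding is projectively normal. Put $m=dbn$.

(a) Projective normality gives $H^1(\mathcal I_X(d))=0$. For $i\ge2$, both $H^{i-1}(\mathcal O_X(d+1-i))$ and $H^i(\mathcal O_{\mathbb P^N}(d+1-i))$ vanish. Hence $H^i(\mathcal I_X(d+1-i))=0$ for all $i>0$. By (C), $\mathcal I_X(d+1)$ is globally generated.

(b) Choose homogeneous coordinates so that $x_1/x_0,\dots,x_d/x_0$ are algebraically independent on $X$. Let $H_0$ be the divisor of $x_0$ on $X$. Define the canonical divisors of all models by the form $\omega=\mathrm d(x_1/x_0)\wedge\dots\wedge \mathrm d(x_d/x_0)$. In a local trivialisation of $\pi^*H$, the $x_i$ are regular functions on $Y$, and
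$$
x_0^{d+1}\omega=\sum_{i=0}^d(-1)^ix_i\,\mathrm dx_0\wedge\dots\wedge\widehat{\mathrm dx_i}\wedge\dots\wedge \mathrm dx_d
$$
is regular. Therefore
$$K_Y+(d+1)\pi^*H_0\ge0.\tag{1}$$
Put $G=m(K_X+\Delta+(d+1)H_0)\sim kH$. Taking $Y$ to be the smooth locus of $X$ in (1) gives $G\ge m\Delta\ge0$. By projective normality, $G$ is cut out by a form of degree $k$. For arbitrary $Y$, (1) says that $B_Y\le\frac1m\pi^*G$. So every component of $B_Y$ with positive coefficient is a component of $\pi^*G$, and its coefficient is at most $1-\frac1n$. ∎

All degrees on $X$ refer to this embedding. Call $X$ **$(r,e)$-covered** if the union of its $r$-dimensional subvarieties of degree at most $e$ is Zariski dense. The next lemma puts such subvarieties in a family and resolves them uniformly.

**Lemma 3.** *For each $e$ there is an integer $M=M(d,n,e)\ge1$ with the following property. Suppose that $X$ is $(r,e)$-covered with $r<d$. Then there are smooth quasi-projective varieties $Y$ and $Z$ of dimensions $d$ and $d-r$, a smooth projective morphism $f\colon Y\to Z$ with irreducible fibres $Y_z$, and a dominant morphism $\pi\colon Y\to X$, such that:*

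*(a) $\pi$ maps each $Y_z$ birationally onto a subvariety $F_z$ of degree at most $e$, and $F_z\ne F_t$ for $z\ne t$;*

*(b) $\pi^*G$ has snc support;*

*(c) if $D\in|H|$ does not contain $F_z$, then $\operatorname{mult}_y\pi^*D\le M$ for all $y\in Y_z$.*

*Proof.* We first define $M$, without reference to $X$. Consider all pairs $(F,g)$, where $F\subset\mathbb P^a$ is a subvariety of degree at most $e$, with $a<d+e$, and $g$ is a form of degree $k$ not vanishing identically on $F$. By (D2), these pairs are parametrised by a scheme $Q$ of finite type carrying a universal family.

Take a log resolution over a generic point of $Q_{\mathrm{red}}$, spread it out, and apply Noetherian induction. This partitions $Q$ into finitely many locally closed subvarieties $Q_j$. Over each there is a smooth projective family $\mathcal Y_j\to Q_j$ of resolutions $F'\to F$, on which the pullback of $\{g=0\}$ has snc support relative to $Q_j$.

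Fix a relatively very ample divisor $L_j$ on $\mathcal Y_j$. Let $D'$ be the pullback to a fibre $F'$ of a hyperplane not containing $F$. If $F$ is a point, then $D'=0$. Otherwise the multiplicity of $D'$ at any point is at most its degree $D'\cdot L_j^{\dim F-1}$, which depends only on $j$. Let $M\ge1$ bound these finitely many degrees.

Now suppose that $X$ is $(r,e)$-covered. By (D2), some subvariety $Z$ of the Hilbert scheme of $X$ parametrises $r$-dimensional subvarieties $F_z$ of degree at most $e$ with dense union. If $\dim Z>d-r$, the members through a general point of $X$ form a positive-dimensional subset of $Z$. The members parametrised by some component of a general hyperplane section of $Z$ then still have dense union. So we may assume that $\dim Z=d-r$.

Shrink $Z$ so that it is smooth, no $F_z$ lies in $G$, and the linear spans of the $F_z$ form the projectivisation of a trivial vector bundle $Z\times\mathbb C^{a+1}$. By (D1), $a<d+e$. Restricting the form that defines $G$ to these spans gives a morphism $Z\to Q$. After shrinking $Z$ again, its image lies in a single $Q_j$.

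Put $Y=\mathcal Y_j\times_{Q_j}Z$, with its natural map $\pi$ to $X$. Then (a) holds by construction. Property (b) holds because $Z$ is smooth and the relative snc condition is preserved by base change. Property (c) holds because $\operatorname{mult}_y\pi^*D\le\operatorname{mult}_y(\pi^*D|_{Y_z})$. ∎

## 4. Proof of the Theorem

**Proposition.** *For each $e$ there is an integer $e'=e'(d,n,e)\ge e$ such that, if $X$ is $(r,e)$-covered with $r<d$, then $X$ is $(r',e')$-covered for some $r'>r$.*

*Proof.* Take $M$, $f\colon Y\to Z$ and $\pi\colon Y\to X$ from Lemma 3, and put
$$q=2dmM+1,\qquad l=q^d(d+e),\qquad e'=(d+1)^l.$$
Suppose that the conclusion fails. Then some dense open set $U\subset X$ meets no subvariety of dimension greater than $r$ and degree at most $e'$. Shrink $U$ so that it is smooth and disjoint from $\operatorname{Supp}\Delta$, and so that $\pi$ is finite and étale over $U$. Replace $Z$ by the open set $f(\pi^{-1}U)$, and $Y$ by its preimage. This leaves $\pi^{-1}U$ unchanged, and now every $F_z$ meets $U$.

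For $z\in Z$, let $\mathcal I_z$ be the ideal sheaf of $Y_z$ in $Y$, and set
$$V_z=\{s\in H^0(X,H):\ \pi^*s\in H^0(Y,\pi^*H\otimes\mathcal I_z^q)\}.$$
Let $\operatorname{Bs}V_z\subset X$ be the common zero set of these sections. It contains $F_z$.

**Step 1. $F_z$ is an irreducible component of $\operatorname{Bs}V_z$.**

The complete linear system of $\pi^*H|_{Y_z}$ maps $Y_z$ birationally onto a variety of degree at most $e$. So $h^0(Y_z,\pi^*H)\le d+e$ by (D1). Since $Y_z$ is a fibre of a smooth morphism, each $\mathcal I_z^j/\mathcal I_z^{j+1}$ is a trivial bundle on $Y_z$. Its rank is the number of monomials of degree $j$ in $d-r$ variables. The sum of these ranks over $0\le j<q$ is at most $q^d$. Hence $V_z$ has codimension at most $l$ in $H^0(X,H)$.

It follows that $\operatorname{Bs}V_z=X\cap\Lambda$ for a linear space $\Lambda\subset\mathbb P^N$ of dimension less than $l$. By Lemma 2(a) and (D3), every component of this set has degree at most $e'$. A component containing $F_z$ meets $U$, so it has dimension $r$ and equals $F_z$. In particular, $V_z\neq0$.

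**Step 2. $\pi$ is birational.**

Fix $z\in Z$ and a general point $x\in F_z$. Then $x$ lies in $U$, lies on no other component of $\operatorname{Bs}V_z$, and has exactly one preimage $y$ in $Y_z$. If $\deg\pi>1$, then $x$ has another preimage $y'\in Y_t$, with $t\ne z$.

For every $s\in V_z$, the section $\pi^*s$ vanishes to order at least $q$ at $y$. As $\pi$ is étale at $y$ and $y'$, it also vanishes to order at least $q>M$ at $y'$. By Lemma 3(c), $s$ vanishes on $F_t$. Thus $x\in F_t\subset\operatorname{Bs}V_z$. The choice of $x$ forces $F_t=F_z$, contradicting Lemma 3(a).

So $\pi$ is an isomorphism over $U$. The divisor $B_Y$ is therefore defined, and it is zero on $\pi^{-1}U$. In particular, its support contains no fibre $Y_z$.

**Step 3. Choice of two fibres.**

Let $T_z=\{t\in Z: F_t\subset\operatorname{Bs}V_z\}$. This set is closed, because $f$ is an open map. Moreover, $z$ is an isolated point of $T_z$. To see this, consider those $t$ for which $F_t$ is not contained in the union of the components of $\operatorname{Bs}V_z$ other than $F_z$. By Step 1 they form an open neighbourhood of $z$. If such a $t$ lies in $T_z$, then $F_t=F_z$, so $t=z$.

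Choose any $z_1\in Z$. Since $\dim Z>0$, we can choose $z_2\notin T_{z_1}$. Then $z_2$ has an open neighbourhood $Z'$ such that
$$
F_t\not\subset\operatorname{Bs}V_{z_1}\quad\text{and}\quad F_t\not\subset\operatorname{Bs}V_{z_2}\qquad\text{for all }t\in Z'\setminus\{z_2\}.\tag{2}
$$

**Step 4. Contradiction with connectedness.**

Let $\mathfrak a_i\subset\mathcal O_X$ be the base ideal of $V_{z_i}$. Choose a projective compactification $\overline Y$ of $Y$ to which $\pi$ extends. Choose a projective resolution $h\colon W\to\overline Y$, with induced morphism $\mu\colon W\to X$, such that:

* $\mathfrak a_1\mathfrak a_2\cdot\mathcal O_W=\mathcal O_W(-E)$ for an effective divisor $E$;
* $\operatorname{Supp}B_W\cup\operatorname{Supp}E$ is snc;
* for $i=1,2$, the divisor obtained by blowing up $Y_{z_i}$ in $Y$ appears on $W$ as a prime divisor $P_i$. If $r=d-1$, this is the strict transform of $Y_{z_i}$.

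Put $c=d/q$ and $\Theta=B_W+cE$. By the choice of $q$,
$$2c\le 2cM<\frac1m\le\frac1n.$$
The divisor $2\mu^*H-E$ is base point free, so
$$
-(K_W+\Theta)=\left(\tfrac1m-2c\right)\mu^*H+c\,(2\mu^*H-E)
$$
is nef and big. Also $\mu_*\Theta\ge\Delta\ge0$. By Lemma 1, the union $S$ of the components of $\Theta$ with coefficient at least $1$ is connected.

For a prime divisor $P\subset W$ that meets $h^{-1}(Y)$, we have
$$
1-\operatorname{coeff}_P\Theta=A_Y(P)-\operatorname{ord}_PB_Y-c\operatorname{ord}_PE.\tag{3}
$$
For $P=P_i$ we have $A_Y(P)=d-r$, $\operatorname{ord}_PB_Y=0$ and $\operatorname{ord}_PE\ge q$. The right side of (3) is then at most $d-r-cq\le0$. So **$S$ contains $P_1$ and $P_2$**.

Next suppose that $h(P)$ contains a point $y\in Y_t$ with $t\in Z'\setminus\{z_2\}$. By (2), there are divisors $D_i\in|V_{z_i}|$ not containing $F_t$. Lemma 3(c) and (E) give
$$\operatorname{ord}_PE\le\operatorname{ord}_P\pi^*(D_1+D_2)\le2M\,A_Y(P).$$
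Lemma 2(b), Lemma 3(b) and (E) give
$$\operatorname{ord}_PB_Y\le\left(1-\tfrac1n\right)A_Y(P).$$
The right side of (3) is therefore at least $\left(\frac1n-2cM\right)A_Y(P)>0$. So **$S$ does not meet $h^{-1}(Y_t)$ for any $t\in Z'\setminus\{z_2\}$**. In other words,
$$S\cap h^{-1}(f^{-1}Z')=S\cap h^{-1}(Y_{z_2}).$$
The left side is open in $S$. The right side is closed in $S$, because $Y_{z_2}$ is projective. This set contains $P_2$ and is disjoint from $P_1$, which contradicts the connectedness of $S$. ∎

*Proof of the Theorem.* Take $m$ from Lemma 2. Define $e_0=1$ and $e_{j+1}=e'(d,n,e_j)$, and put $C=e_d$. The variety $X$ is $(0,1)$-covered by its points. After at most $d$ applications of the Proposition, we find that $X$ is $(d,C)$-covered. This says that $H^d\le C$.

By (D1), $N<d+C$, so the varieties $X$ form a bounded family by (D2). Finally, $n\Delta$ is an integral divisor with $0\le n\Delta\le G$. Its degree is at most $kC$, so the pairs $(X,\Delta)$ are bounded as well. ∎
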